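\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Oof}{\mathcal{O}}

\begin{document}
\title{A Short Proof that Independent Set is FPT\\ when Excluding a Half-Graph and a Co-Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Dreier, M\"ahlmann, and Siebertz states that \textsc{Independent Set} with solution size $k$ can be solved in time $H(t,k)\cdot n^2$, for a computable function $H$, on graphs whose half-graph index and co-matching index are less than $t$. Their proof analyzes indiscernible sequences for six first-order formulas.

We prove the theorem with a three-step greedy procedure. Its analysis consists of one union bound and one application of Ramsey's theorem for graphs. The procedure does not need to know $t$, and for every fixed $t$ it produces a kernel of size polynomial in $k$.

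We also shorten the proofs of the accompanying hardness results, which show that neither of the two indices can be left unbounded.
\end{abstract}

\section{Introduction}

\textsc{Independent Set} asks whether a graph has $k$ pairwise non-adjacent vertices. The problem is W[1]-hard with parameter $k$~\cite{book}, so one looks for restrictions on the input that make it fixed-parameter tractable (FPT). We consider two such restrictions. Distinct vertices $a_1,\dots,a_t,b_1,\dots,b_t$ of a graph $G$ \emph{semi-induce}
\begin{itemize}
\item a \emph{half-graph} of order $t$ if $a_ib_j\in E(G)\Leftrightarrow i\le j$ for all $i,j$;
\item a \emph{co-matching} of order $t$ if $a_ib_j\in E(G)\Leftrightarrow i\ne j$ for all $i,j$.
\end{itemize}
Edges among the $a_i$ and among the $b_j$ are arbitrary. The largest orders occurring in $G$ are its \emph{half-graph index} and its \emph{co-matching index}. A graph class on which both are bounded is called \emph{semi-ladder-free}.

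Dreier, M\"ahlmann, and Siebertz~\cite{DMS} classified the complexity of \textsc{Independent Set}, \textsc{Clique}, and \textsc{Dominating Set} in terms of these indices and the analogous matching index. Their main algorithmic theorem~\cite[Thm.~4]{DMS} solves \textsc{Independent Set} in time $H(t,k)\cdot n^2$, with $H$ computable, when the half-graph and co-matching indices are less than $t$.

\subsection*{Contribution 1: A greedy proof of tractability}

The proof in~\cite{DMS}, which is the only one we are aware of, repeatedly deletes a vertex from a set $X$ such that every other vertex is adjacent to all of $X$ or to fewer than $2t$ of its elements. The set $X$ must also be a clique or an independent set. To find it, the authors apply Ramsey's theorem for $(2t+1)$-tuples, obtain a sequence that is indiscernible for six formulas, and prove two successive dichotomies about neighborhoods in this sequence.

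We observe that a weaker property is enough for the deletion:
\begin{center}
\emph{every closed neighborhood contains all of $X$ or less than a $1/k$ fraction of $X$.}
\end{center}
The graph induced by $X$ plays no role. The gain is that this property can be enforced greedily: if a neighborhood violates it, intersect $X$ with that neighborhood. Each such step keeps at least a $1/k$ fraction of $X$, and a long run of steps exhibits a half-graph or a co-matching.

This argument needs no logic, no hypergraph Ramsey theorem, and neither of the two dichotomies. It proves the full theorem with an explicit function $H$ (\cref{thm:main}). It also gives a polynomial kernel for each fixed $t$, and a running time linear in the size of the graph (\cref{cor:kernel}). By comparison, the kernel in~\cite{DMS} is bounded by a hypergraph Ramsey number.

\subsection*{Contribution 2: Shorter hardness proofs}

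The other new ingredients of the classification in~\cite{DMS} are lower bounds. There, \textsc{Independent Set} is shown to be W[1]-hard for half-graph index at most $256$, by a reduction from \textsc{Grid Tiling}, and \textsc{Dominating Set} for half-graph index at most $16$, by a separate analysis. We obtain both results with the bound $9$ from one lemma about two standard reductions (\cref{thm:hard}). For the co-matching index, \cite{DMS} bounds the index of unit square graphs using forbidden induced subgraphs and Ramsey's theorem. We obtain the bound $4$ by comparing coordinates (\cref{lem:squares}). None of this is needed for the tractability proof.

\subsection*{Related work}

The ingredients of our algorithm have precedents in three areas. Our contribution is to show that together they suffice for \textsc{Independent Set}.

\paragraph{Connections to semi-ladders.}
Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{FPST} introduced semi-ladders and related them to half-graphs and co-matchings by Ramsey's theorem. Guillemot~\cite[Thm.~1]{Guillemot} characterized their absence by the length of chains of intersections. Our \cref{lem:chain} combines these two known observations, and we include its proof. The step in that proof which makes the two sides disjoint also appears in~\cite[Lemma~10]{CDS}.

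\paragraph{Connections to kernelization.}
Large sets that cannot be covered by $k$ small pieces underlie the kernels of Langerman and Morin~\cite{LM} for geometric covering and of Philip, Raman, and Sikdar~\cite{PRS} for domination in biclique-free graphs. Repeated intersection with neighborhoods is used to find domination cores in such graphs; see Eiben et al.~\cite{EKMPS}. Closest to our argument is Guillemot's \textsc{Set Cover} kernel for semi-ladder-free hypergraphs~\cite{Guillemot}, which adapts~\cite{LM} and uses the same counting with powers of $k$. It computes all intersections of hyperedges, so the exponent of $n$ in its running time depends on the class. We follow a single chain of intersections at a time. Our exchange step, \cref{lem:swap}, is a variant of~\cite[Lemma~2]{DMS} without the assumption that the set is a clique.

\paragraph{Connections to stability.}
The property displayed above is a one-sided strengthening of the $\varepsilon$-goodness of Malliaris and Shelah~\cite{MS}, who also find their sets by repeatedly splitting along neighborhoods. We use no results from that theory.

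\section{Preliminaries}

Graphs are finite and simple, $n$ and $m$ denote the numbers of vertices and edges, and $[t]:=\{1,\dots,t\}$. The closed neighborhood $N[v]$ consists of $v$ and its neighbors. The only external result used in \cref{sec:fpt} is Ramsey's theorem with the bound of Erd\H{o}s and Szekeres~\cite{ES}: if the pairs of a set of size $4^t$ are colored red and blue, then there are $t+1$ elements all of whose pairs have the same color.

\section{A greedy kernel for semi-ladder-free classes}\label{sec:fpt}

In this section, we prove the main theorem. Throughout, let
\[
d:=3\cdot 4^t .
\]
The two indices enter the argument only through the following lemma.

\begin{lemma}\label{lem:chain}
Let $G$ have half-graph index $<t$ and co-matching index $<t$. Then there are no sets $V(G)\supseteq X_0\supsetneq X_1\supsetneq\dots\supsetneq X_d$ and vertices $b_1,\dots,b_d$ with $X_i=X_{i-1}\cap N[b_i]$ for all $i\in[d]$.
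\end{lemma}

Its proof is given in \cref{sec:chain}. We first state the reduction rule, which is valid in every graph.

\begin{lemma}\label{lem:swap}
Let $G$ be a graph and let $X\subseteq V(G)$ with $|X|\ge k\ge2$. Suppose that every $v\in V(G)$ satisfies
\begin{equation}\label{eq:star}
X\subseteq N[v]\qquad\text{or}\qquad |X\cap N[v]|<|X|/k. \tag{$*$}
\end{equation}
Then for every $x\in X$ and every independent set $I$ of size $k$, the set $(I\cup X)\setminus\{x\}$ contains an independent set of size $k$.
\end{lemma}

\begin{proof}
We may assume $x\in I$. Each of the $k-1$ vertices $v\in I\setminus\{x\}$ has $x\notin N[v]$, and so satisfies the second alternative of~\eqref{eq:star}. Their closed neighborhoods and the vertex $x$ together cover fewer than
\[
(k-1)\frac{|X|}{k}+1\le |X|
\]
elements of $X$. Replace $x$ in $I$ by an uncovered element.
\end{proof}

The algorithm shrinks $X$ until~\eqref{eq:star} holds and then applies the rule.

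\begin{theorem}\label{thm:main}
Given an integer $k$ and a graph $G$ with half-graph index $<t$ and co-matching index $<t$, \textsc{Independent Set} can be solved in time $\Oof(dk^d\cdot n^2+k^{dk+2})$. In particular, it can be solved in time $H(t,k)\cdot n^2$ for a computable function $H$.
\end{theorem}

\begin{proof}
The case $k\le1$ is trivial, so let $k\ge2$. Start with $Z:=\varnothing$ and perform the following round for each vertex $v$ in turn. All neighborhoods are taken in $G$.
\begin{enumerate}
\item Add $v$ to $Z$ and set $X:=Z$.
\item While some $b\in V(G)$ satisfies $|X|/k\le|X\cap N[b]|<|X|$, replace $X$ by $X\cap N[b]$.
\item If $|X|\ge k$, choose any $x\in X$ and remove it from $Z$.
\end{enumerate}
After the last round, test by brute force whether $Z$ contains an independent set of size $k$.

\smallskip\noindent\emph{Correctness.}
Let $U$ consist of $Z$ and the vertices whose round has not yet begun. Initially $U=V(G)$, and at the end $U=Z$. The set $U$ changes only when Step~3 removes a vertex $x$. At that moment $X\subseteq U$ and $|X|\ge k$, and~\eqref{eq:star} holds because Step~2 has stopped. By \cref{lem:swap}, if $U$ contains an independent set of size $k$, then so does $U\setminus\{x\}$. Hence the final set $Z$ contains one if and only if $G$ does.

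\smallskip\noindent\emph{Size.}
By \cref{lem:chain}, Step~2 replaces $X$ at most $d-1$ times in a round. Each replacement keeps at least a $1/k$ fraction of $X$. So whenever Step~1 raises $|Z|$ to $k^d$, we reach Step~3 with $|X|\ge k$ and remove a vertex. Thus $|Z|<k^d$ after every round.

\smallskip\noindent\emph{Running time.}
Build the adjacency matrix in time $\Oof(n^2)$. Each of the $n$ rounds searches for $b$ at most $d$ times, and a search costs $\Oof(k^dn)$. The final test checks at most $k^{dk}$ sets in time $\Oof(k^2)$ each.
\end{proof}

\subsection{Chains of common neighborhoods}\label{sec:chain}

\begin{proof}[Proof of \cref{lem:chain}]
Suppose such a chain exists, and pick $a_i\in X_{i-1}\setminus X_i$ for each $i\in[d]$. Then
\[
a_i\notin N[b_i]\quad\text{for all } i,\qquad\text{and}\qquad a_j\in N[b_i]\quad\text{for all } i<j .
\]
It follows that the $a_i$ are distinct, the $b_i$ are distinct, and $a_i\ne b_i$. Each pair $\{a_i,b_i\}$ therefore meets at most two of the other pairs, and we can greedily select $d/3=4^t$ indices whose pairs are disjoint.

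For selected indices $i<j$, color $\{i,j\}$ red if $a_ib_j\in E(G)$ and blue otherwise. Ramsey's theorem gives a monochromatic set of $t+1$ indices, which we rename $1,\dots,t+1$ in increasing order. If the color is red, then $a_ib_j\in E(G)\Leftrightarrow i\ne j$, and we have a co-matching of order $t+1$. If it is blue, then $b_ia_j\in E(G)\Leftrightarrow i<j$, so $b_1,\dots,b_t$ and $a_2,\dots,a_{t+1}$ semi-induce a half-graph of order $t$. Both outcomes are excluded by assumption.
\end{proof}

The proof of \cref{thm:main} is now complete.

\subsection{A linear-time implementation}

The order of the rounds was arbitrary. Choosing it well improves the running time.

\begin{corollary}\label{cor:kernel}
Let $k\ge2$ and let $G$ be as in \cref{thm:main}, given by adjacency lists. In time $\Oof(dk^d(n+m))$, and without knowing $t$, one can compute an induced subgraph on fewer than $k^d$ vertices that has an independent set of size $k$ if and only if $G$ does.
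\end{corollary}

\begin{proof}
Bucket sort the vertices by degree, run the rounds in non-decreasing order of degree, and output $G[Z]$. Steps~1--3 do not refer to $t$. In the round of $v$, the lists $N[x]$ for $x\in X$ have total length at most $k^d(\deg(v)+1)$. Using one counter per vertex, a pass through these lists computes all non-zero values $|X\cap N[b]|$. Only non-zero values matter in Step~2, since $X$ is never empty. A constant number of further passes find a suitable $b$ if there is one, form $X\cap N[b]=\{x\in X: b\in N[x]\}$, and reset the counters. The round thus costs $\Oof(dk^d(\deg(v)+1))$, and we sum over $v$.
\end{proof}

\section{Hardness for classes of bounded half-graph index}

In this section, we reprove~\cite[Thms.~2 and~5]{DMS} with a smaller constant. Both reductions produce graphs of the following kind.

\begin{lemma}\label{lem:nine}
Let the vertices of a graph be partitioned into $V_1,\dots,V_k,W$, where $W$ induces a disjoint union of cliques. Suppose that every closed neighborhood meets at most two of the sets $V_i$, and misses at most one vertex of each $V_i$ that it meets. Then the half-graph index is at most $9$.
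\end{lemma}

\begin{proof}
Suppose $a_1,\dots,a_{10},b_1,\dots,b_{10}$ semi-induce a half-graph. No $V_i$ contains three vertices $a_p,a_q,a_r$ with $p<q<r$, since $N[b_p]$ would contain the first and miss the other two. At most two sets $V_i$ contain any $a_p$, since all $a_p$ lie in $N[b_{10}]$. So at most four of the $a_p$ lie outside $W$, and by symmetry the same holds for the $b_p$. This leaves indices $p<q$ with $a_p,b_p,a_q,b_q\in W$. Now $a_q\,b_q\,a_p\,b_p$ is a path in $W$ with non-adjacent ends, which is impossible in a disjoint union of cliques.
\end{proof}

We reduce from \textsc{Multicolored Clique} and \textsc{Multicolored Independent Set}. The input is a graph $G$ partitioned into non-empty independent sets $V_1,\dots,V_k$. The question is whether there are $v_1\in V_1,\dots,v_k\in V_k$ forming a clique or an independent set, respectively. Both problems are W[1]-hard with parameter $k$~\cite[Ch.~13]{book}. The first reduction below follows the edge representation technique of Fellows et al.~\cite{FHRV}. The second is that of~\cite[Thm.~13.9]{book}, which is also used in~\cite{DMS}.

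\begin{theorem}\label{thm:hard}
\textsc{Independent Set} and \textsc{Dominating Set} are W[1]-hard on graphs of half-graph index at most $9$.
\end{theorem}

\begin{proof}
Both constructions start from the disjoint union of cliques on $V_1,\dots,V_k$. For each edge $e=uv$ of $G$ with $u\in V_i$ and $v\in V_j$, add a vertex $w_e$ with neighborhood $(V_i\cup V_j)\setminus\{u,v\}$. Call a set $T=\{v_1,\dots,v_k\}$ with $v_i\in V_i$ a \emph{transversal}. The vertex $w_e$ has no neighbor in $T$ exactly when both ends of $e$ lie in $T$.

For \textsc{Independent Set} and each $i<j$, turn the vertices $w_e$ with $e$ between $V_i$ and $V_j$ into a clique. The vertex set is now partitioned into $k+\binom k2$ cliques, some possibly empty, and an independent set of that size takes one vertex from each. Such a set exists if and only if some transversal spans an edge of $G$ for every pair $i<j$, that is, forms a clique in $G$.

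For \textsc{Dominating Set}, instead add for each $i$ two vertices $x_i,y_i$ with neighborhood $V_i$. A dominating set of size at most $k$ meets each of the $k$ sets $V_i\cup\{x_i,y_i\}$, and hence meets each exactly once. To dominate both $x_i$ and $y_i$ for all $i$, it must be a transversal. A transversal is dominating if and only if it dominates every $w_e$, that is, if and only if it is independent in $G$.

In both graphs, \cref{lem:nine} applies with $W$ the set of added vertices.
\end{proof}

\section{Hardness for classes of bounded co-matching index}

Marx proved that \textsc{Independent Set}~\cite{Marx05} and \textsc{Dominating Set}~\cite{Marx06} are W[1]-hard on intersection graphs of axis-parallel unit squares. As noted in~\cite{DMS}, hardness for bounded co-matching index follows once the index of these graphs is bounded. The argument familiar from Roberts' lower bound on boxicity~\cite{Roberts} does this directly.

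\begin{lemma}\label{lem:squares}
Intersection graphs of closed axis-parallel rectangles have co-matching index at most $4$.
\end{lemma}

\begin{proof}
In a co-matching, each rectangle $a_i$ lies strictly to the left of, to the right of, above, or below $b_i$. Among five indices, two indices $i\ne j$ share the same case, say the first. Write $\ell(\cdot)$ and $r(\cdot)$ for the coordinates of the left and right sides. Since $a_j$ meets $b_i$ and $a_i$ meets $b_j$, we get the contradiction
\[
r(a_i)<\ell(b_i)\le r(a_j)<\ell(b_j)\le r(a_i). \qedhere
\]
\end{proof}

\end{document}
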